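\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\qpc}{\mathbb{Q}_p^{\mathrm{c}}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\tilde\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
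\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\example}{\par\smallskip\noindent{\sc Example.}\ }

\begin{document}

\title{A short proof of the central conductor formula\\ for completed group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, $\fo$ the valuation ring of a $p$-adic field and $G = H \rtimes \zp$
with $H$ finite. Nickel computed the central conductor of a maximal order into $\fo[[G]]$ in
terms of characters of $G$. We give a short proof of his theorem which relies only on textbook
facts about characters and orders. As a complement, we determine the exponents in his formula
without studying the skewfields in the total ring of fractions.
\end{abstract}

\section*{Introduction}
{\renewcommand{\thefootnote}{}%
\footnotetext{{\it 2020 Mathematics Subject Classification:} 16H10, 16H20, 11R23}%
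\footnotetext{{\it Keywords:} central conductor, Iwasawa algebras, maximal orders, reduced trace}}

Fix a finite extension $K$ of $\qp$ with valuation ring $\fo$. For a finite group $H$, the
central elements which multiply a given maximal overorder of $\fo[H]$ into $\fo[H]$ form the
central conductor $\cF(\fo[H])$. Jacobinski \cite{Jac} (see \cite[Theorem 27.13]{CR}) proved that
\begin{equation}\label{eqn:Jac}
  \cF(\fo[H]) = \bigoplus_{\eta} \frac{|H|}{\eta(1)}\, \fD^{-1}(\fo_\eta/\fo).
\end{equation}
Here $\eta$ ranges over the absolutely irreducible characters of $H$ up to Galois conjugacy over
$K$, the ring $\fo_\eta$ is the valuation ring of the character field $K(\eta)$, and $\fD^{-1}$
stands for the inverse different.

Now let $p$ be odd and $G = H \rtimes \Ga$ with $\Ga \simeq \zp$. The main theorem of Nickel
\cite[Theorem 3.5]{Nickel} is the analogue
\begin{equation}\label{eqn:Nickel}
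  \cF(\fo[[G]]) = \bigoplus_{\chi} \frac{|H| w_\chi}{\chi(1)}\, \fD^{-1}(\fo_\chi/\fo)\,
  \fp_\chi^{r_\chi}.
\end{equation}
There is one summand for each simple component of the total ring of fractions of $\fo[[G]]$.
The integer $w_\chi$ counts the constituents of $\chi$ on $H$, and $\fp_\chi$ is the height one
prime above $p$ in a certain Iwasawa algebra $\fo_\chi[[\Ga_\chi']]$. The exponent $r_\chi \leq 0$
is independent of the maximal order, and it vanishes in three cases which we recall in Theorem
\ref{thm:main}.

The proof in \cite{Nickel} starts from the work of Ritter and Weiss \cite{RW} on the total ring of
fractions over large coefficient fields, and descends to $K$ using the Galois cohomology of roots
of unity and of principal units. It then computes the left and right conductors by duality for
reflexive lattices, factors the inverse different of the maximal order, and intersects with the
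centre. A further reflexivity argument and the different of a $p$-adic skewfield give the
assertions about $r_\chi$. For pro-$p$-groups and $K = \qp$, Nickel also computed $r_\chi$ from
Lau's description of the skewfields that occur \cite{Lau}. Forr\'as \cite{ForrasCond} later recast
Nickel's work in terms of his own description of these skewfields \cite{ForrasI, ForrasII} and
obtained an explicit value of $r_\chi$ in general.

\medskip
We prove the whole of Nickel's theorem, including the description of the centre which is implicit
in its statement, from three observations. First, the centre is graded by the powers of a
generator of $\Ga$, and Schur's lemma computes each graded piece directly over its field of
definition. It only remains to rescale one element by a constant. Secondly, whether a central
element multiplies a maximal order into $\fo[[G]]$ depends only on the ideal of reduced traces of
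that order. Thirdly, this ideal contains the integer $\chi(1)$, so that only the prime $\fp_\chi$
matters, and its valuation there is the least valuation of the reduced trace of \emph{any}
integral element. Hence $r_\chi$ does not depend on the order, and each vanishing statement follows
by writing down a single element. We need neither the results of \cite{RW}, nor the one-sided
conductors, nor reflexive modules, nor the different of a noncommutative order. No result of
\cite{Nickel} is assumed.

Several ideas are taken from earlier work. Duality for the trace form is Jacobinski's method
\cite[\S 27]{CR}. The two dual bases used below, the appeal to local conjugacy of maximal orders
and the use of a matrix unit to bound $r_\chi$ all appear in \cite{Nickel}. Our central element is
a multiple of the one found in \cite{RW}, and Lemma \ref{lem:radical} is an elementary substitute
for the cohomological argument of \cite[Lemma 1.2]{Nickel}.

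\medskip
Section 1 describes the centre and section 2 contains three lemmas on traces. The theorem is
stated and proved in section 3. Section 4 is not needed for the proof. There we compute $r_\chi$
by the same method and deduce that $\cF(\fo[[G]])$ is generated by the $\Ga$-invariants of
Jacobinski's ideal (\ref{eqn:Jac}).

\section{The centre of the total ring of fractions}

Throughout, $p$ is odd, $G = H \rtimes \Ga$ is as above and $\La := \fo[[G]]$. Choose a topological
generator $\ga$ of $\Ga$ and a power $q$ of $p$ for which $\ga^q$ is central in $G$. Put
$R := \fo[[\Ga^q]] = \fo[[T]]$, where $1+T = \ga^q$, and let $L$ be the quotient field of $R$. The
elements $g = h\ga^i$ with $h \in H$ and $0 \leq i < q$ represent the cosets of $\Ga^q$ in $G$. They
form an $R$-basis of $\La$ and an $L$-basis of the total ring of fractions $\cQ := L \otimes_R \La$.

We write $\Tr$ for the trace of a regular representation. An element of $G \setminus \Ga^q$ permutes
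the lines $Lg$ without fixing any of them, so it has trace zero. The coefficients of
$a = \sum_g a_g g \in \cQ$ are therefore given by
\begin{equation}\label{eqn:coeff}
  \Tr_{\cQ/L}(a g^{-1}) = q|H|\, a_g .
\end{equation}
In particular, the trace form is nondegenerate and $\cQ$ is semisimple.

Let $\Irr(G)$ be the set of irreducible characters of $G$ with open kernel over an algebraic
closure $\qpc$ of $K$. Let $\chi \in \Irr(G)$ be afforded by $V$, let $\eta$ be an irreducible
constituent of $\chi|_H$, and let $w = w_\chi$ be the number of $G$-conjugates of $\eta$. Then $w$
divides $q$, and we put $m := q/w$. By Clifford theory for cyclic quotients
\cite[6.11, 6.17, 11.22]{Isaacs}, the restriction $\chi|_H$ is multiplicity free. Thus
\[
  V = \bigoplus_{j \in \Z/w\Z} V_j, \qquad \ga V_j = V_{j+1}, \qquad \chi(1) = w\,\eta(1),
\]
with pairwise non-isomorphic simple $H$-modules $V_j$. The sum of their central idempotents is
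$e_\chi = \eta(1)|H|^{-1}\sum_{h \in H}\chi(h^{-1})h$. It commutes with $G$, and its coefficients
generate the field $K_\chi := K(\chi(h) \mid h \in H)$, whose valuation ring we call $\fo_\chi$.

Write $\chi \sim_K \psi$ if $\chi|_H$ and $\psi|_H$ are Galois conjugate over $K$, and let
$\ve_\chi \in K[H]$ be the sum of the Galois conjugates of $e_\chi$. Every irreducible character of
$H$ lies below some $\chi$, so
\[
  \cQ = \bigoplus_{\chi \in \Irr(G)/\sim_K} A_\chi, \qquad A_\chi := \cQ\ve_\chi .
\]
Multiplication by $e_\chi$ identifies $K[H]\ve_\chi$ with $B := K_\chi[H]e_\chi$; the inverse map
applies $\Tr_{K_\chi/K}$ to the coefficients. Hence
\begin{equation}\label{eqn:grading}
  A_\chi = \bigoplus_{i=0}^{q-1} L \otimes_K B\ga^i .
\end{equation}
The spaces $B\ga^i$ also lie in the abstract group algebra $K_\chi[G]$, and so they act on $V$.

Let $\mu$ be the group of all roots of unity in $\qpc$, and $\mu_{p^\infty}$ its $p$-part. A
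principal unit is a unit with residue class $1$ in some finite extension of $\qp$.

\begin{lem}\label{lem:radical}
Let $F/\qp$ be finite and $c \in F(\mu)^\times$. Suppose that $c^N \in F$ for some power $N$ of $p$.
Then $c$ is the product of an element of $F^\times$ and a principal unit.
\end{lem}

\begin{proof}
Let $F_0$ be the maximal unramified extension of $F$. Then $F(\mu) = F_0(\mu_{p^\infty})$, so
$\Gal(F(\mu)/F_0)$ is a non-trivial closed subgroup of $\zp^\times$. Since $p$ is odd, it has a
topological generator $\sigma$, say $\sigma(\xi) = \xi^t$ on $\mu_{p^\infty}$ with $t \neq 1$. The map
$\xi \mapsto \xi^{t-1}$ is surjective on the divisible group $\mu_{p^\infty}$, which contains
$\sigma(c)/c$. So $\sigma(c)/c = \sigma(\xi)/\xi$ for some $\xi \in \mu_{p^\infty}$. This means that
$c/\xi \in F_0$, so after dividing by an element of $F^\times$ we may assume that $c$ is a unit. The
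residue field of $F$ is perfect and contains the class of $c^N$, hence also the class of $c$. Now
divide $c$ by a unit of $F$ in this class.
\end{proof}

\begin{prop}\label{prop:centre}
The centre $Z_\chi$ of $A_\chi$ contains an element $z \in B^\times\ga^w$ which acts on $V$ as a
principal unit and satisfies $z^m = u\ga^q$ for a principal unit $u \in K_\chi$. This element
topologically generates a group $\Ga_\chi' \simeq \zp$. The algebra $Z_\chi$ is a field, and the
integral closure of $R$ in it is
\[
  S_\chi := \bigoplus_{j=0}^{m-1} (R \otimes_\fo \fo_\chi)\, z^j = \fo_\chi[[\Ga_\chi']].
\]
Moreover, $A_\chi$ is central simple of degree $\chi(1)$ over $Z_\chi$, and
\begin{equation}\label{eqn:over-centre}
  A_\chi = \bigoplus_{i=0}^{w-1} (Z_\chi \otimes_{K_\chi} B)\,\ga^i .
\end{equation}
\end{prop}

\begin{proof}
Let $C_i$ be the $K_\chi$-space of elements of $B\ga^i$ that commute with $G$. The action on $V$
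identifies $\qpc \otimes_{K_\chi} B$ with $\bigoplus_j \End(V_j)$. It therefore gives an isomorphism
\[
  \qpc \otimes_{K_\chi} B\ga^i \simeq \bigoplus_j \Hom(V_j, V_{j+i}) \subseteq \End(V)
\]
which respects conjugation by $G$. By Schur's lemma the $G$-invariants of $\End(V)$ are the scalars,
and a non-zero scalar lies in the displayed subspace exactly when $w \mid i$. Taking invariants
commutes with field extension. So $C_i$ has dimension one if $w \mid i$, and is zero otherwise.

Choose $0 \neq z \in C_w$. It acts on $V$ as a scalar $c \neq 0$. Hence $z \in B^\times\ga^w$ and
$C_{jw} = K_\chi z^j$ for all $j \geq 0$. As $\ga^q e_\chi \in C_q$, we have $z^m = u\ga^q$ with
$u \in K_\chi^\times$. Now $c = \chi(z)/\chi(1)$ lies in $K_\chi(\mu)$, and $c^m/u$ lies in
$\mu_{p^\infty}$, being the scalar by which $\ga^q$ acts on $V$. By Lemma \ref{lem:radical} we can
multiply $z$ by an element of $K_\chi^\times$ so that $c$ becomes a principal unit. Then $u$ is a
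principal unit as well.

Conjugation by $G$ is $L$-linear and preserves each summand of (\ref{eqn:grading}). Therefore
\[
  Z_\chi = \bigoplus_{i=0}^{q-1} L \otimes_K C_i
         = \bigoplus_{j=0}^{m-1} (L \otimes_K K_\chi)\, z^j = L \otimes_R S_\chi .
\]
Put $Y := z-1$. Since $m$ is a power of $p$ and $u$ is a principal unit, $f := (1+Y)^m - u(1+T)$ is
a distinguished polynomial in $Y$ over $R \otimes_\fo \fo_\chi = \fo_\chi[[T]]$. Weierstrass division,
followed by elimination of $T$, gives
\[
  S_\chi = \fo_\chi[[T]][Y]/(f) = \fo_\chi[[T,Y]]/(f) = \fo_\chi[[Y]] = \fo_\chi[[\Ga_\chi']].
\]
This is an integrally closed domain and is finite over $R$. So $Z_\chi$ is its quotient field and
$S_\chi$ is the integral closure of $R$ in $Z_\chi$. The algebra $A_\chi$ is semisimple and its centre
is a field, so it is simple. Finally, $B\ga^{jw+i} = z^jB\ga^i$ turns (\ref{eqn:grading}) into
(\ref{eqn:over-centre}), whence $\dim_{Z_\chi} A_\chi = w \cdot w\eta(1)^2 = \chi(1)^2$.
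\end{proof}

\begin{rem}
The element $c^{-1}z$ acts trivially on $V$; it is the element $\ga_\chi$ of \cite{RW}. Thus $z$,
which is unique up to a principal unit of $K_\chi$, is the element $\ga_\chi'$ of \cite{Nickel}. The
hypothesis $p \neq 2$ is used only in Lemma \ref{lem:radical}, which fails for $F = \mathbb{Q}_2$ and
$c = \sqrt{2}$.
\end{rem}

\section{Traces of integral elements}

We fix $\chi$ and abbreviate $A = A_\chi$, $Z = Z_\chi$ and $S = S_\chi$.

\begin{lem}\label{lem:dual}
An $S$-submodule $I$ of $Z$ satisfies $\Tr_{Z/L}(I) \subseteq R$ if and only if
$I \subseteq m^{-1}\fD^{-1}(\fo_\chi/\fo)S$.
\end{lem}

\begin{proof}
Let $(\omega_k)$ be an $\fo$-basis of $\fo_\chi$, and let $(\omega_k^*)$ be the dual basis of
$\fD^{-1}(\fo_\chi/\fo)$. For $y \in K_\chi$ we have $\Tr_{Z/L}(y) = m\Tr_{K_\chi/K}(y)$, while
$\Tr_{Z/L}(yz^j) = 0$ for $0 < |j| < m$. So the $R$-basis $\omega_k z^j$ $(0 \leq j < m)$ of $S$ has
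the dual basis $m^{-1}\omega_k^* z^{-j}$. As $z$ is a unit of $S$, the $R$-span of the latter is
$m^{-1}\fD^{-1}(\fo_\chi/\fo)S$.
\end{proof}

Let $\pi$ be a uniformizer of $\fo_\chi$. Since $S$ is a power series ring over $\fo_\chi$, the ideal
$\fp = \fp_\chi := \pi S$ is prime. Let $v$ be the corresponding valuation of $Z$, and let
$\tr : A \to Z$ be the reduced trace. We call $a \in A$ \emph{integral} if it is integral over $S$; in
this case $\tr(a) \in S$.

\begin{defi}\label{def:r}
We put $r_\chi := -\min\{v(\tr(a)) \mid a \in A \text{ integral}\} \leq 0$.
\end{defi}

We shall use three standard facts about orders in a central simple algebra over a noetherian
integrally closed domain. Every order lies in a maximal one \cite[Corollary 10.4]{MO}. A maximal
order stays maximal after localization at a height one prime \cite[Theorem 11.4]{MO}. Over a
discrete valuation ring, all maximal orders are conjugate \cite[Proposition 3.5]{AG}.

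\begin{lem}\label{lem:d}
For every maximal $S$-order $M$ in $A$ we have
\[
  \{x \in Z \mid x\tr(M) \subseteq S\} = \fp^{r_\chi}.
\]
\end{lem}

\begin{proof}
An integral element $a$ lies in the left order of the lattice $S_\fp[a]M$, hence in a maximal
$S_\fp$-order, hence in a conjugate of $M_\fp$. So $\tr(a) \in S_\fp\tr(M)$, and the minimum in
Definition \ref{def:r} is attained on $M$. If $x\tr(M) \subseteq S$, then $x\chi(1) = x\tr(1) \in S$, and
so $x \in S[\pi^{-1}]$. An element of $S[\pi^{-1}]$ lies in $S$ exactly when its valuation is
non-negative. The set in question is therefore
$\{x \in S[\pi^{-1}] \mid v(x) \geq r_\chi\} = \pi^{r_\chi}S$.
\end{proof}

\begin{lem}\label{lem:trace-one}
A central simple algebra over a finite extension $F$ of $\qp$ contains an element of reduced trace
$1$ which is integral over the valuation ring of $F$.
\end{lem}

\begin{proof}
Write the algebra as a matrix ring over a skewfield. This skewfield has a maximal subfield $W$ which
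is unramified over $F$ \cite[Chapter XII, \S\S 1--2]{Serre}. Choose an integer $y$ of $W$ with
$\Tr_{W/F}(y) = 1$ and take the matrix $\mathrm{diag}(y,0,\dots,0)$.
\end{proof}

\section{The central conductor formula}

Let $\tLa$ be a maximal $R$-order in $\cQ$ containing $\La$, and write $\zeta(\cdot)$ for the centre
of a ring.

\begin{defi}
The central conductor of $\tLa$ into $\La$ is
$\cF(\tLa/\La) := \{x \in \zeta(\La) \mid x\tLa \subseteq \La\}$.
\end{defi}

Since $1 \in \tLa$, we may equally let $x$ range over $\zeta(\cQ)$. By maximality $\tLa$ contains
$\bigoplus_\chi S_\chi$. Hence $\tLa = \bigoplus_\chi \tLa_\chi$, where $\tLa_\chi$ is a maximal
$S_\chi$-order in $A_\chi$, and
\[
  \cF(\tLa/\La) = \bigoplus_\chi \cF_\chi, \qquad
  \cF_\chi := \{x \in Z_\chi \mid x\tLa_\chi \subseteq \La\}.
\]
Following \cite{Nickel}, let $d_\chi := \{x \in Z_\chi \mid \tr(x\tLa_\chi) \subseteq S_\chi\}$ be the
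central part of the inverse different of $\tLa_\chi$, and let $s_\chi$ be the Schur index of
$A_\chi$.

\begin{theo}[Nickel]\label{thm:main}
The ideal $\cF(\La) := \cF(\tLa/\La)$ is the same for all $\tLa$, and
\[
  \cF(\La) = \bigoplus_{\chi \in \Irr(G)/\sim_K} \frac{|H|w_\chi}{\chi(1)}\,
  \fD^{-1}(\fo_\chi/\fo)\, d_\chi, \qquad d_\chi = \fp_\chi^{r_\chi}, \quad r_\chi \leq 0 .
\]
Consequently
\begin{equation}\label{eqn:inclusion}
  \frac{|H|w_\chi}{\chi(1)}\, \fD^{-1}(\fo_\chi/\fo)\, \fo_\chi[[\Ga_\chi']] \subseteq \cF_\chi,
\end{equation}
and the two sides agree locally at each height one prime of $\fo_\chi[[\Ga_\chi']]$ other than
$\fp_\chi$. They are equal under any one of the following hypotheses:
\begin{enumerate}[(i)]
  \item $G = H \times \Ga$;
  \item $p \nmid s_\chi$;
  \item $\tLa_\chi = \fo_\chi[[\Ga_\chi']] \otimes_{\fo_\chi} \Delta_\chi$ for some maximal
        $\fo_\chi$-order $\Delta_\chi \subseteq \tLa_\chi$.
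\end{enumerate}
\end{theo}

\begin{proof}
Fix $\chi$ and let $x \in Z$. The set $x\tLa_\chi$ is stable under right multiplication by $G$. So by
(\ref{eqn:coeff}) it lies in $\La$ if and only if $\Tr_{\cQ/L}(x\tLa_\chi) \subseteq q|H|R$. As $A$ has
degree $\chi(1)$, we have $\Tr_{\cQ/L} = \chi(1)\Tr_{Z/L} \circ \tr$ on $A$. Using Lemma
\ref{lem:dual} and $q = mw$, we obtain
\begin{align*}
  x \in \cF_\chi
  &\iff \Tr_{Z/L}\Bigl(\frac{\chi(1)}{q|H|}\, x\tr(\tLa_\chi)\Bigr) \subseteq R \\
  &\iff x\tr(\tLa_\chi) \subseteq \frac{|H|w}{\chi(1)}\, \fD^{-1}(\fo_\chi/\fo)\, S \\
  &\iff x \in \frac{|H|w}{\chi(1)}\, \fD^{-1}(\fo_\chi/\fo)\, d_\chi ,
\end{align*}
where the last step holds because $\fD^{-1}(\fo_\chi/\fo)$ is principal. By Lemma \ref{lem:d} we have
$d_\chi = \fp_\chi^{r_\chi}$, and Definition \ref{def:r} does not involve $\tLa$. This proves the
formula, its independence of $\tLa$, the inclusion (\ref{eqn:inclusion}) and the local statement.

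It remains to find, in each of the three cases, an integral element of $A$ whose reduced trace is a
unit; for then $r_\chi = 0$. In case (ii), write $A$ as a matrix ring over a skewfield and take the
idempotent $\mathrm{diag}(1,0,\dots,0)$, which has reduced trace $s_\chi$. In the other two cases
$A = Z \otimes_{K_\chi} B'$ for a $K_\chi$-algebra $B'$. Indeed, in case (i) we have $w = 1$ and take
$B' = B$ by (\ref{eqn:over-centre}), and in case (iii) we take
$B' = K_\chi \otimes_{\fo_\chi} \Delta_\chi$. Since $A$ is central simple over $Z$, so is $B'$ over
$K_\chi$, and its reduced trace is the restriction of $\tr$. Lemma \ref{lem:trace-one} now provides
the element.
\end{proof}

\section{Further consequences of the method}

\subsection{The value of $r_\chi$}

We keep the abbreviations of section 2. All constituents of $\chi|_H$ have the same character field
$K(\eta)$, which is a Galois extension of $K_\chi$. Put
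\[
  \ft_\chi := \Tr_{K(\eta)/K_\chi}(\fo_\eta) \subseteq \fo_\chi .
\]
As mentioned in the introduction, explicit values of $r_\chi$ were first derived from the structure
of the skewfields, in \cite[Theorem 3.9]{Nickel} and \cite{ForrasCond}. Definition \ref{def:r} allows
us to work instead with a convenient order that need not be maximal.

\begin{theo}\label{thm:exponent}
We have $d_\chi = \ft_\chi^{-1}S_\chi$. In other words, $r_\chi = -\lfloor k/e \rfloor$, where $k$ is
the exponent of the different of $K(\eta)/K_\chi$ and $e$ is the ramification index.
\end{theo}

The first of the two lemmas below is an instance of the trace of Hattori and Stallings
\cite{Hattori, Stallings}. The second uses the familiar device of passing to the left order of the
radical; compare \cite{CW} for crossed products.

\begin{lem}\label{lem:HS}
Let $\Sigma$ be an $S$-order in $A$ of global dimension at most $2$. Then $\tr(a) \in \tr(\Sigma)$
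for every integral $a \in A$.
\end{lem}

\begin{proof}
Put $I := S[a]\Sigma$ and $P := \{x \in A \mid xI \subseteq \Sigma\} \simeq \Hom_\Sigma(I,\Sigma)$. Then
$P$ is a full left $\Sigma$-lattice in $A$ and $Pa \subseteq P$. Dualizing a finite presentation of
$I$ shows that $P$ is the kernel of a map between free modules, so $P$ is projective. Every
$\Sigma$-linear map $P \to \Sigma$ is right multiplication by an element of $A$. The dual basis lemma
thus gives $x_i \in P$ and $y_i \in A$ with $Py_i \subseteq \Sigma$ and $\sum_i y_ix_i = 1$. Hence
$\tr(a) = \sum_i \tr(x_i a y_i) \in \tr(\Sigma)$.
\end{proof}

\begin{lem}\label{lem:Sigma}
There is an $\fo_\chi$-order $\fH$ in $B$ such that
$\Sigma := \bigoplus_{i=0}^{w-1}(S \otimes_{\fo_\chi} \fH)\ga^i$ is an $S$-order of global dimension at
most $2$.
\end{lem}

\begin{proof}
Let $\fH$ be maximal among the $\fo_\chi$-orders in $B$ that are stable under conjugation by $\ga$.
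Such an $\fH$ exists, since $\fo_\chi[H]e_\chi$ is stable and orders in $B$ satisfy the ascending
chain condition. The left order of $\rad\fH$ is stable too, so it equals $\fH$. For an order in a
semisimple $p$-adic algebra, this property is equivalent to being hereditary \cite[\S 39]{MO}.

The element $\beta := z\ga^{-w} \in B^\times$ commutes with $\ga$, normalizes $\fH$ and satisfies
$\beta^m = u$. So $\sum_{j=0}^{m-1} \fH\beta^j$ is a stable order, and therefore
$\beta \in \fH^\times$. Thus $\fH z = \fH\ga^w$ and
\[
  \Sigma = \bigoplus_{i=0}^{q-1} (R \otimes_\fo \fH)\ga^i = R \otimes_{R_0} \Sigma_0,
  \qquad R_0 := \fo[\ga^{\pm q}], \quad \Sigma_0 := \bigoplus_{i \in \Z} \fH\ga^i .
\]
A skew Laurent extension raises the global dimension by at most one \cite[Theorem 7.5.3]{MR}, so
$\Sigma_0$ has global dimension at most $2$. The ring $R$ is the completion of $R_0$ at a maximal
ideal, and this ideal annihilates $N := \Sigma/\rad\Sigma$. So $R$ is flat over $R_0$ and
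$R \otimes_{R_0} N = N$. It follows that $N$ has projective dimension at most $2$ over $\Sigma$, on
either side. As $\Sigma$ is finite over the complete local ring $R$, finitely generated
$\Sigma$-modules have minimal projective resolutions, and the vanishing of
$\mathrm{Tor}_3^\Sigma(N,-)$ bounds their length by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $b \in B$. Computing the regular trace on (\ref{eqn:over-centre}), we find that
$\tr(b\ga^i) = 0$ for $0 < i < w$ and that
\[
  \tr(b) = \chi(1)^{-1} w \Tr_{B/K_\chi}(b) = \chi(b).
\]
The simple components of $B$ correspond to the $\Gal(K(\eta)/K_\chi)$-orbits of constituents of
$\chi|_H$. Each has centre $K(\eta)$, and on each of them $\chi$ is the reduced trace followed by
$\Tr_{K(\eta)/K_\chi}$. So the integral elements of $B$ have their traces in $\ft_\chi$, and by Lemma
\ref{lem:trace-one} every element of $\ft_\chi$ arises in this way. In particular, the order of Lemma
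\ref{lem:Sigma} has $\tr(\Sigma) \subseteq \ft_\chi S$. By Lemma \ref{lem:HS} the reduced traces of all
integral elements of $A$ generate exactly $\ft_\chi S$, and so $\fp^{-r_\chi} = \ft_\chi S$. Finally,
$\ft_\chi \subseteq \pi^j\fo_\chi$ if and only if $\pi^{-j} \in \fD^{-1}(\fo_\eta/\fo_\chi)$, that is, if
and only if $je \leq k$.
\end{proof}

\begin{cor}
Equality holds in (\ref{eqn:inclusion}) if and only if $K(\eta)/K_\chi$ is unramified.
\end{cor}

\begin{proof}
The Galois group acts freely on the $w$ constituents of $\chi|_H$, so $e$ is a power of $p$. If
$e = 1$, then $k = 0$. Otherwise the ramification is wild and $k \geq e$.
\end{proof}

\subsection{Comparison with Jacobinski's formula}

\begin{cor}
The ideal $\cF(\fo[[G]])$ of $\zeta(\tLa)$ is generated by $\cF(\fo[H])^\Ga$.
\end{cor}

\begin{proof}
The $\Ga$-invariants of $\zeta(B)$ form the field $C_0 = K_\chi$, which is embedded diagonally in a
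product of copies of $K(\eta)$. By (\ref{eqn:Jac}), the $\ve_\chi$-part of $\cF(\fo[H])^\Ga$ is therefore
\[
  \frac{|H|}{\eta(1)}\bigl(K_\chi \cap \fD^{-1}(\fo_\eta/\fo)\bigr)
  = \frac{|H|}{\eta(1)}\{y \in K_\chi \mid \Tr_{K_\chi/K}(y\ft_\chi) \subseteq \fo\}
  = \frac{|H|w_\chi}{\chi(1)}\, \fD^{-1}(\fo_\chi/\fo)\, \ft_\chi^{-1}.
\]
Now apply Theorems \ref{thm:main} and \ref{thm:exponent}.
\end{proof}

\example Take $K = \mathbb{Q}_3$ and $H = \langle h \rangle$ of order $9$ with
$\ga h\ga^{-1} = h^4$, and let $\eta$ be faithful. Then $K(\eta) = \mathbb{Q}_3(\zeta_9)$ and
$K_\chi = \mathbb{Q}_3(\zeta_3)$. The integral basis $1, \zeta_9, \zeta_9^2$ has traces $3, 0, 0$, so
$\ft_\chi = 3\fo_\chi$ and $r_\chi = -2$. Thus $\cF_\chi = \fp_\chi$, which is generated by $1-h^3$.
(This example is given the value $r_\chi = -1$ at the end of \cite[\S 3]{Nickel}, where the exponent of
the different is taken to be $3$ instead of $6$.)

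\end{document}
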